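\documentclass{article}

\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1} }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\title{Stein Manifolds with the Density Property have the\\ Strong Density Property}
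\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary 32M17; Secondary 17B66, 32Q28, 32M25, 16R10, 93B05.}}

\begin{abstract}
On every $n$-dimensional Stein manifold with the density property, $n+1$ generic conjugates of any nonzero complete holomorphic vector field generate a dense Lie algebra of holomorphic vector fields. Two conjugates are enough if the zero set of the field has dimension less than $n/2$.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $M$ be a connected Stein manifold of dimension $n\geq 2$, and let $\X(M)$ be its Lie algebra of holomorphic vector fields, with the compact-open topology. A field $V\in\X(M)$ is \emph{complete} if its flow $e^{tV}$ exists on all of $M$ for all $t\in\C$. We write $\Lie(S)$ for the complex Lie algebra generated by $S\subseteq\X(M)$. The manifold has the \emph{density property}~\cite{Varolin01} if $\Lie(S)$ is dense in $\X(M)$ when $S$ is the set of all complete fields. In the terminology of Jiang and Chen~\cite{JC}, it has the \emph{strong density property} if some finite set $S$ of complete fields already has this effect.

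Let $\Diff(M)$ be the group of biholomorphisms of $M$. With the compact-open topology it is a Polish group~\cite{Arens}. Let $\G$ be the closure of the subgroup generated by the flows of all complete fields. A statement holds for a \emph{generic} element of $\G^m$ if it holds on a dense $G_\delta$ subset. If $V$ is complete, then so is each of its \emph{conjugates} $g^*V$, $g\in\G$. For $V\neq0$, let $c(V)\geq 1$ be the codimension of the zero set of $V$, with $c(V):=n+1$ if this set is empty.

We prove that the two density properties are the same.

\begin{mainthm}\label{thm:main}
Let $M$ have the density property, let $m\geq2$, and let $V_1,\ldots,V_m$ be nonzero complete fields, not necessarily distinct. For generic $(g_1,\ldots,g_m)\in\G^m$, the complete fields $W_i:=g_i^*V_i$ satisfy the following:
\begin{enumerate}
\item $\Lie\{W_1,\ldots,W_m\}$ is dense in $\X(M)$ if and only if $W_1,\ldots,W_m$ have no common zero.
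\item If $c(V_1)+\cdots+c(V_m)>n$, then $W_1,\ldots,W_m$ have no common zero.
\end{enumerate}
In particular, $M$ has the strong density property, with $n+1$ generators.
\end{mainthm}

The density property originates in the work of Anders\'en and Lempert~\cite{AL92} on $\C^n$. It has since been established for semi-simple groups~\cite{TV00}, for affine homogeneous spaces other than $\C$ and the tori~\cite{KK17}, for smooth hypersurfaces $uv=f(z)$ with $f$ a nonconstant entire function~\cite{KK08b}, for the Koras--Russell cubic~\cite{Leuenberger}, and for many other manifolds; see the survey~\cite{FK22}.

Bounds on the number of complete generators have so far been obtained for particular algebraic families. Andrist found three generators for $\C^n$~\cite{AndristCn} and four for $\mathrm{SL}_2(\C)$~\cite{AndristSL}, and he also treated the Danielewski surfaces~\cite{AndristDan}. Beldiev and Pogudin~\cite{BP} lowered the number for $\C^n$ to two. Jiang and Chen found three generators for every semi-simple matrix group~\cite{JC} and, in the real setting, two for every compact homogeneous space~\cite{JC2}. Bouaziz~\cite{Bouaziz} proved that the algebraic vector fields of any smooth affine variety form a finitely generated Lie algebra. As observed for groups in~\cite{JC}, this gives the strong density property whenever the complete algebraic fields generate all algebraic fields, but it gives no bound on the number of generators.

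Theorem~\ref{thm:main} requires neither an algebraic structure nor a group action, and its bound depends on the dimension alone. The papers just quoted generate the algebraic fields exactly, whereas our generators are holomorphic and generate a dense subalgebra.

A single field never suffices. By Theorem~\ref{thm:main}, two suffice as soon as some complete field has a zero set of dimension less than $n/2$. For isolated zeros, one of the two generators can be prescribed.

\begin{maincor}\label{cor:two}
Let $M$ have the density property, and suppose that some complete field on $M$ has a discrete (possibly empty) zero set. Then every nonzero complete field $U$ admits a complete field $W$ such that $\Lie\{U,W\}$ is dense in $\X(M)$. The hypothesis on the zero set holds if a complex Lie group acts holomorphically and transitively on $M$, if $M$ has a factor $\C$ or $\C^*$, if $M$ is a smooth surface $uv=f(z)$, and if $M$ is the Koras--Russell cubic.
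\end{maincor}

We do not know whether two generators suffice for every Stein manifold with the density property. Our method leaves only common zeros as an obstruction.

We next pass from vector fields to their flows. Let $\Diff_0(M)$ be the group of biholomorphisms that are smoothly isotopic to the identity within $\Diff(M)$. Given generators $W_1,\ldots,W_{n+1}$ as in Theorem~\ref{thm:main}, let $\mathcal W$ be the group generated by the maps $e^{tW_i}$, $t\in\C$.

\begin{maincor}\label{cor:group}
The group $\mathcal W$ is dense in $\Diff_0(M)$ and in $\G$.
\end{maincor}

Thus the approximating automorphisms of Anders\'en--Lempert theory, which are compositions of flows of complete fields, can always be built from a fixed list of $n+1$ flows. In the language of control theory, the system $\dot x=\sum_{i=1}^{n+1}u_i(t)W_i(x)$, with piecewise constant complex inputs, is approximately controllable on $\Diff_0(M)$.

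The proof of Theorem~\ref{thm:main} has two parts. Section~\ref{sec:criterion} gives a necessary and sufficient condition for a Lie subalgebra of $\X(M)$ to be dense. Applied to the algebra generated by all complete fields, it is also a characterization of the density property. The strategy of looking for a module inside the Lie algebra goes back to Kaliman and Kutzschebauch~\cite{KK08}. We obtain the module from an idea of Razmyslov~\cite{Razmyslov}, who used alternating polynomials to recover functions from vector fields. Section~\ref{sec:generic} verifies the condition for generic conjugates, and Section~\ref{sec:proofs} deduces the three results above.

\xc{Notation:} We write $\Oo(M)$ for the algebra of holomorphic functions. We fix a Hermitian metric on $M$ and put $\|Z\|_K:=\max_K|Z|$ for a field $Z$ and a nonempty compact set $K$. The set $K$ is \emph{holomorphically convex} if for each $y\notin K$ there is $f\in\Oo(M)$ with $|f(y)|>\max_K|f|$. Cartan's Theorems A and B and the Oka--Weil theorem are used freely; see~\cite{Forstneric}. If $V$ is complete and $Z\in\X(M)$, then $t\mapsto(e^{tV})^*Z$ is an entire map into $\X(M)$, and
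\begin{equation}\label{eq:taylor}
(e^{tV})^*Z=\sum_{k=0}^\infty t^kZ_k,\qquad\mbox{where } Z_k:=\frac1{k!}(\ad V)^kZ.
\end{equation}

\section{A criterion for density}\label{sec:criterion}

The density property is not assumed in this section. For a linear subspace $\mathfrak e\subseteq\X(M)$ and a point $y\in M$, consider the following two conditions:
\begin{description}
\item[\rm(J)] Every $3$-jet of a holomorphic vector field at $y$ is the jet of an element of $\mathfrak e$.
\item[\rm(H)] For every holomorphically convex compact set $K$ with $y\notin K$ and every $C>0$, there is $Z\in\mathfrak e$ with $|Z(y)|>C\|Z\|_K$.
\end{description}
Neither condition depends on the metric. Both are invariant under biholomorphisms and pass to larger subspaces. Our goal here is the next theorem.

\begin{theorem}\label{thm:criterion}
A Lie subalgebra $\mathfrak l\subseteq\X(M)$ is dense if and only if it satisfies {\rm(J)} and {\rm(H)} at every point of $M$.
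\end{theorem}

For a noncommutative polynomial $P$ in $N$ variables and elements $v=(v_1,\ldots,v_N)$ of a Lie algebra, we abbreviate the operator $P(\ad v_1,\ldots,\ad v_N)$ to $P(v)$. The following proposition is essentially due to Razmyslov~\cite{Razmyslov}, as are the alternation and the trace substitution in its proof. We give a complete argument for the form that we need.

\begin{proposition}\label{prop:multiplier}
There is a multilinear noncommutative polynomial $P$, depending only on $n$, with the following properties. For any tuple $v$ of holomorphic vector fields on an $n$-dimensional complex manifold, $P(v)$ is multiplication by a holomorphic function $w(v)$. The differential of $w(v)$ at a point $y$ depends only on the $3$-jets of $v$ at $y$. As $v$ ranges over the germs at $y$, these differentials span the cotangent space.
\end{proposition}

Put $\nu:=n^2+2n$. Call a multilinear polynomial \emph{balanced} if its variables can be divided into blocks of size $\nu$ so that it is alternating in each block.

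\begin{lemma}\label{lem:order}
Let $P$ be balanced, and let $v$ be a tuple of holomorphic vector fields in dimension~$n$. Then $P(v)$ is an endomorphism of the tangent bundle, whose value at a point depends only on the $2$-jets of $v$ there.
\end{lemma}

\begin{proof}
Let $P$ have $N$ variables, and let $u$ be a further vector field. Each bracket contributes one derivative. Hence, in local coordinates, each component of $P(v)u$ is a linear combination, with universal constant coefficients, of monomials
$$
\partial^{\alpha}u^{i}\prod_{l=1}^N\partial^{\alpha_l}v_l^{i_l},\qquad\mbox{where }|\alpha|+\sum_{l=1}^N|\alpha_l|=N.
$$
If such a monomial has a nonzero coefficient, then alternation forces the pairs $(\alpha_l,i_l)$ within each block to be distinct. Only $n$ pairs have $|\alpha_l|=0$, and only $n^2$ have $|\alpha_l|=1$. The sum of the $|\alpha_l|$ over a block is therefore at least $n^2+2n=\nu$, with equality only if all $|\alpha_l|\leq2$. As there are $N/\nu$ blocks, equality holds in every block and $\alpha=0$.
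\end{proof}

The number $\nu$ is also the dimension of $\mathfrak{sl}_{n+1}(\C)$. This allows us to find a balanced polynomial that does not vanish.

\begin{lemma}\label{lem:nonzero}
There are a balanced polynomial $P$ and a tuple $v$ in $\mathfrak{sl}_{n+1}(\C)$ such that $P(v)$ is a nonzero scalar operator on $\mathfrak{sl}_{n+1}(\C)$.
\end{lemma}

\begin{proof}
It suffices to work in the compact real form $\mathfrak u=\mathfrak{su}(n+1)$. Let $e=(e_1,\ldots,e_\nu)$ be an orthonormal basis for the inner product $\langle a,b\rangle:=-\tr(\ad a\ad b)$. Every $\ad a$ is skew-symmetric. The adjoint representation is absolutely irreducible, so by Burnside's theorem the words in $\ad e_1,\ldots,\ad e_\nu$ span $\End(\mathfrak u)$.

\xc{Step 1: One alternating block.} Fix a nonzero $h\in\mathfrak u$, and define $T_i\in\End(\mathfrak u)$ by $T_ie_j=\delta_{ij}h$. Then
$$
\sum_{\pi\in S_\nu}\sgn(\pi)\,\ad(T_1e_{\pi(1)})\cdots\ad(T_\nu e_{\pi(\nu)})=(\ad h)^\nu\neq0,
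$$
because a nonzero skew-symmetric operator is not nilpotent. By multilinearity, the sum stays nonzero when each $T_i$ is replaced by a suitable single word. Replace all letters of these words by distinct variables $y_1,\ldots,y_s$, and replace $e_{\pi(i)}$ by $x_{\pi(i)}$. Expanding by means of $\ad[a,b]=\ad a\ad b-\ad b\ad a$, we obtain a multilinear polynomial $F(x;y)$. It is alternating in $x=(x_1,\ldots,x_\nu)$, and $F(e;y)\neq0$ for some tuple $y$ of basis vectors.

\xc{Step 2: A positive operator.} Reverse every monomial of $F$ and multiply by $(-1)^{\nu+s}$. The resulting polynomial $F^\dagger$ takes on $\mathfrak u$ the transposed values of $F$. Let
$$
R(x,x';y,y'):=F^\dagger(x';y')F(x;y),\qquad
Q:=\sum_{y\in\{e_1,\ldots,e_\nu\}^s}R(e,e;y,y).
$$
The operator $Q$ is symmetric, positive semi-definite, and nonzero. It is unchanged if $e$ is replaced by another orthonormal basis with the same orientation, so it commutes with the adjoint action of $\mathrm{SU}(n+1)$. By irreducibility, $Q$ is a nonzero scalar.

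\xc{Step 3: Absorbing the remaining variables into blocks.} Let $R$ now be any multilinear polynomial that is alternating in the block $x$. For two new variables $a,b$, the polynomial
$$
\sum_{i=1}^\nu R(x_1,\ldots,[a,[b,x_i]],\ldots,x_\nu;\ldots)
$$
is again multilinear, and it is alternating in $x$ and in every other block in which $R$ is. On $\mathfrak u$, the polynomial $R$ depends on $x$ only through $\det(x)$. The displayed polynomial therefore takes the value $\tr(\ad a\ad b)R=-\langle a,b\rangle R$.

Apply this operation $\nu-1$ times, with pairs $(a_2,b_2),\ldots,(a_\nu,b_\nu)$. Rename $y_1$ and $y_1'$ as $a_1$ and $b_1$, and then alternate over $a_1,\ldots,a_\nu$ and over $b_1,\ldots,b_\nu$. At $a=b=e$, the new polynomial takes, up to sign, the value
\begin{multline*}
\sum_{\pi,\pi'\in S_\nu}\sgn(\pi\pi')\prod_{l=2}^\nu\langle e_{\pi(l)},e_{\pi'(l)}\rangle\;R\big|_{y_1=e_{\pi(1)},\ y_1'=e_{\pi'(1)}}\\
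=(\nu-1)!\sum_{j=1}^\nu R\big|_{y_1=y_1'=e_j}.
\end{multline*}
Starting from the polynomial $R$ of Step 2, do this in turn for each of the pairs $(y_i,y_i')$. The result is balanced, with $2+2s$ blocks. When every block is evaluated at $e$, its value is $\pm((\nu-1)!)^sQ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multiplier}]
Let $P_0$ be the polynomial of Lemma~\ref{lem:nonzero}. By Lemma~\ref{lem:order}, each tuple $v$ of germs of vector fields at $0\in\C^n$ gives a matrix $P_0(v)(0)\in\End(\C^n)$. Let $E$ be the span of these matrices.

The action of $\mathrm{SL}_{n+1}(\C)$ on projective space realizes $\mathfrak{sl}_{n+1}(\C)$ as a Lie algebra of vector fields on $\C^n$ whose values at $0$ span $\C^n$. Lemma~\ref{lem:nonzero} thus shows that $E$ contains the identity. Since $E$ is invariant under conjugation by $\mathrm{GL}_n(\C)$, it is either the space of scalar matrices or all of $\End(\C^n)$. In the first case, let $P:=P_0$. In the second, let $q$ be a multilinear central polynomial for $n\times n$ matrices, that is, one whose values on such matrices are all scalar and not all zero~\cite{Formanek,Razmyslov}. Let $P$ be obtained by substituting into $q$ copies of $P_0$ in disjoint sets of variables.

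In both cases, $P(v)$ is multiplication by a function $w(v)$. In any local coordinates, $w(v)$ is given by one and the same multilinear expression in the $2$-jets of $v$, with constant coefficients, and this expression is nonzero. In particular, $dw(v)$ depends only on the $3$-jets.

Choose polynomial fields $v$ on $\C^n$ with $w(v)(0)\neq0$. Change $v_1$, without changing its $2$-jet at $0$, so that its $2$-jet vanishes at some other point. Then $w(v)$ is not constant, so its differential is nonzero somewhere, and after a translation it is nonzero at $0$. The span of the covectors $dw(v)(0)$ is thus a nonzero $\mathrm{GL}_n(\C)$-invariant subspace of $T_0^*\C^n$. Hence it is the whole space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The algebra $\X(M)$ satisfies (J) by Cartan's theorems. It satisfies (H), as one sees from the fields $f^kZ$ with $Z(y)\neq0$ and $|f(y)|>\max_K|f|$. Both conditions pass to dense subspaces, which proves necessity.

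For sufficiency, we may assume that $\mathfrak l$ is closed. Let
$$
\mathcal A:=\{a\in\Oo(M)\mid a\mathfrak l\subseteq\mathfrak l\}.
$$
This is a closed unital subalgebra of $\Oo(M)$. It contains $w(v)$ for every tuple $v$ in $\mathfrak l$, because $P(v)$ preserves $\mathfrak l$. By (J) and Proposition~\ref{prop:multiplier}, every $y\in M$ has local coordinates $a_1,\ldots,a_n\in\mathcal A$. Moreover, the identity
$$
(Za)U=[Z,aU]-a[Z,U]
$$
shows that $Za\in\mathcal A$ whenever $Z\in\mathfrak l$ and $a\in\mathcal A$.

Let $K$ be a holomorphically convex compact set, and let $y\notin K$. We claim that some $a\in\mathcal A$ satisfies
\begin{equation}\label{eq:separate}
|a(y)|>1>\max_K|a|.
\end{equation}
Otherwise $|a(y)|\leq\max_K|a|$ for all $a\in\mathcal A$. With coordinates $a_j$ at $y$ as above, we would get
$$
|Z(y)|\leq C_1\max_j|(Za_j)(y)|\leq C_1\max_j\max_K|Za_j|\leq C_2\|Z\|_K
$$
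for all $Z\in\mathfrak l$, with constants independent of $Z$. This contradicts (H) and proves the claim. Taking $K$ to be a point, we see that $\mathcal A$ separates points.

Now let $\Omega$ be a relatively compact open neighborhood of $K$. By~\eqref{eq:separate} and compactness, finitely many functions in $\mathcal A$ have modulus less than $1$ on $K$, while at each point of $\partial\Omega$ one of them has modulus greater than $1$. Add to them finitely many functions in $\mathcal A$ that define an injective immersion of $\overline\Omega$, scaled to have modulus less than $1$ there. Denote the resulting map by $b=(b_1,\ldots,b_p)$. It embeds the neighborhood
$$
\Pi:=\{x\in\Omega\mid |b_j(x)|<1\mbox{ for all }j\}
$$
of $K$ properly into the unit polydisc of $\C^p$. By Theorem~B, every holomorphic function on $\Pi$ extends to the polydisc. It is therefore a uniform limit on $K$ of polynomials in $b$. Such sets $K$ exhaust $M$, so $\mathcal A=\Oo(M)$.

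Finally, (J) gives $Z^1,\ldots,Z^r\in\mathfrak l$ that span the tangent space at every point of $\overline\Omega$. Since $\Pi$ is Stein, any $U\in\X(M)$ can be written on $\Pi$ as $\sum_if_iZ^i$ with $f_i$ holomorphic. Approximating the $f_i$ on $K$ by elements of $\mathcal A$, we approximate $U$ on $K$ by elements of $\mathfrak l$.
\end{proof}

\section{The generic conjugates}\label{sec:generic}

From now on, $M$ has the density property. For a complete field $V$ and any $W\in\X(M)$, let $\mathfrak e(V,W)$ be the closed linear span of the fields $(\ad V)^kW$, $k\geq0$. It lies in the closure of $\Lie\{V,W\}$, and by~\eqref{eq:taylor} it is invariant under every $(e^{tV})^*$. This section is devoted to the following statement.

\begin{theorem}\label{thm:generic}
Let $V$ be complete, and let $U\in\X(M)$ be nonzero. For generic $g\in\G$, the space $\mathfrak e(V,g^*U)$ satisfies {\rm(J)} and {\rm(H)} at every point $y$ with $V(y)\neq0$.
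\end{theorem}

The density property enters only through the next lemma, which lets us perturb $g$ by the local flow of an arbitrary vector field.

\begin{lemma}\label{lem:perturb}
Let $\mathcal N$ be a neighborhood of $g$ in $\G$, and let $K\subseteq M$ be compact. There are a compact neighborhood $K'$ of $K$ and a number $\delta>0$ with the following property. If $Y\in\X(M)$ and $\|Y\|_{K'}<\delta$, then $e^Y$ is defined near $K$, and near $K$ it is a uniform limit of maps $h_j\in\G$ with $gh_j\in\mathcal N$.
\end{lemma}

\begin{proof}
There are a compact neighborhood $K_0$ of $K$ and $\eta>0$ such that $gh\in\mathcal N$ whenever $h\in\G$ moves each point of $K_0$ by less than $\eta$. Let $K'$ be a compact neighborhood of $K_0$. For small $\delta$, the trajectories $e^{tY}(x)$ with $x\in K_0$ and $t\in[0,1]$ stay in the interior of $K'$ and have length less than $\eta/2$. By the density property, $Y$ is a limit of Lie combinations of complete fields. The flow of such a combination is approximated, uniformly on compact subsets of its domain, by compositions of flows of complete fields; see~\cite[Section~2]{Varolin01} or~\cite[Section~4.8]{Forstneric}. Hence $e^Y$ is a uniform limit on $K_0$ of elements of $\G$.
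\end{proof}

\subsection{The jet condition}\label{ssec:jets}

We use a version of the jet transversality theorem. Let $O\subseteq M$ be open, and let $p_1,\ldots,p_N:O\to M$ be holomorphic maps whose values at each point are pairwise distinct. Fix $m\geq1$ and $r\geq0$. Let $\mathcal J\to O$ be the bundle whose fiber $\mathcal J_y$ consists of the arrays $(\gamma_{il})$, $1\leq i\leq m$, $1\leq l\leq N$, where $\gamma_{il}$ is the $r$-jet at $p_l(y)$ of a local biholomorphism of $M$. A tuple $g=(g_1,\ldots,g_m)\in\G^m$ determines the section $y\mapsto j_y(g):=(j^r_{p_l(y)}g_i)$.

\begin{lemma}\label{lem:transversal}
Let $\Sigma\subseteq\mathcal J$ be a closed analytic set such that $\Sigma\cap\mathcal J_y$ has codimension greater than $n$ in $\mathcal J_y$ for every $y$. Let $B\subseteq O$ be compact. Then the tuples $g$ with $j_y(g)\notin\Sigma$ for all $y\in B$ form an open dense subset of $\G^m$.
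\end{lemma}

\begin{proof}
Openness follows from the compactness of $B$. For density, fix $g$. By Cartan's theorems, there is a finite-dimensional space $T\subseteq\X(M)$ that realizes all $N$-tuples of $r$-jets of vector fields at $p_1(y),\ldots,p_N(y)$, for every $y\in B$. For small $\tau=(Y_1,\ldots,Y_m)\in T^m$, put $g_\tau:=(g_1e^{Y_1},\ldots,g_me^{Y_m})$. These maps are defined near the sets $p_l(B)$.

For each $y\in B$, the map $\tau\mapsto j_y(g_\tau)$ is a submersion at $0$. By compactness, it is a submersion on a fixed ball about $0$ for all $y$ in a neighborhood of $B$. The analytic set of pairs $(\tau,y)$ with $j_y(g_\tau)\in\Sigma$ thus has fibers of dimension less than $\dim T^m-n$ over the points $y$. Its dimension is less than $\dim T^m$, so its projection to $T^m$ has measure zero. Hence there are arbitrarily small $\tau$ with $j_y(g_\tau)\notin\Sigma$ for all $y\in B$. This condition is open, and Lemma~\ref{lem:perturb} completes the proof.
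\end{proof}

\begin{proposition}\label{prop:jets}
Let $V$ and $U$ be as in Theorem~\ref{thm:generic}. For generic $g\in\G$, the space $\mathfrak e(V,g^*U)$ satisfies {\rm(J)} at every point $y$ with $V(y)\neq0$.
\end{proposition}

\begin{proof}
Let $d$ be the dimension of the space of $3$-jets of vector fields at a point, and let $N:=d+2n$. Suppose $V(y_0)\neq0$. Choose times $t_1,\ldots,t_N$ and a neighborhood $O$ of $y_0$ on which the maps $p_l:=e^{t_lV}$ take pairwise distinct values. Take $m=1$ and $r=4$. An element $(\gamma_1,\ldots,\gamma_N)$ of $\mathcal J_y$ determines the $3$-jets
$$
\xi_l:=j^3_y\bigl(p_l^*\gamma_l^*U\bigr),\qquad l=1,\ldots,N.
$$
Let $\Sigma$ be the closed analytic set on which the $\xi_l$ fail to span the space of $3$-jets.

We estimate the codimension of $\Sigma\cap\mathcal J_y$. The zero set of $U$ is a proper analytic subset of $M$. Hence the arrays in which at least $n+1$ of the $\gamma_l$ have their target in this zero set form a set of codimension at least $n+1$. Any other array has $d+n$ indices $l$ for which $U$ is nonzero at the target of $\gamma_l$. Nonvanishing germs of vector fields can be straightened, so the group of $4$-jets of biholomorphisms fixing a point acts transitively on the nonvanishing $3$-jets of fields at that point. For these $d+n$ indices, the maps $\gamma_l\mapsto\xi_l$ are therefore submersions. Near such an array, $\Sigma\cap\mathcal J_y$ lies in the preimage under a submersion of the set of $d\times(d+n)$ matrices of rank less than $d$. That set has codimension $n+1$.

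Lemma~\ref{lem:transversal} now applies. For $g$ in an open dense set, the $3$-jets of the fields $p_l^*g^*U\in\mathfrak e(V,g^*U)$ span at every point of a fixed compact neighborhood of $y_0$. Countably many such neighborhoods cover $\{V\neq0\}$.
\end{proof}

\subsection{The hull condition}\label{ssec:hull}

To obtain (H), we perturb along the field $e^{\lambda f}V$, with $\lambda$ large and with an exponentially small amplitude. The Taylor coefficients in~\eqref{eq:taylor} of the unperturbed field decay faster than any exponential. The coefficients of order comparable to $\lambda$ therefore detect the perturbation, however small its amplitude is on this scale.

\begin{proposition}\label{prop:growth}
Let $V$ and $U$ be as in Theorem~\ref{thm:generic}. Let $K,S\subseteq M$ be nonempty compact sets, $f\in\Oo(M)$, and $C>0$. Suppose that $\re f<0$ on $K$, and that $\re f>0$ and $Vf\neq0$ at every point of $S$. Let $\mathcal N\subseteq\G$ be the open set of those $g$ for which $(g^*U)f$ has no zero on $S$. Then the following holds for all $g$ in an open dense subset of $\mathcal N$: with $W:=g^*U$ and $W_k$ as in~\eqref{eq:taylor},
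\begin{equation}\label{eq:growth}
\mbox{for every }y\in S\mbox{ there is }k\geq0\mbox{ such that }|W_k(y)|>C\|W_k\|_K.
\end{equation}
\end{proposition}

\begin{proof}
If~\eqref{eq:growth} holds, then finitely many $k$ suffice, because $S$ is compact. The condition is therefore stable under perturbations of $W$ that are uniformly small near $K\cup S$. This proves openness. For density, fix $g\in\mathcal N$ and a neighborhood $\mathcal N'\subseteq\mathcal N$ of $g$. Write $W:=g^*U$ and $\varphi_t:=e^{tV}$.

\xc{Step 1: The constants.} Choose $\rho,\eta>0$ so that, for $|t|\leq2\rho$, we have $\re f<0$ on $\varphi_t(K)$, while $\re f\geq\eta$ and $Wf\neq0$ on $\varphi_t(S)$. The field $V$ has no zero on $\varphi_t(S)$. For $y\in S$, let
$$
\mu_y(s):=\max_{|t|\leq s}\re f(\varphi_t(y)).
$$
The function $t\mapsto f(\varphi_t(y))$ is not constant, since $(Vf)(y)\neq0$. The maximum principle and the compactness of $S$ give
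$$
\sigma:=\min_{y\in S}\bigl(\mu_y(\rho)-\mu_y(\rho/2)\bigr)>0.
$$
Let $K_1:=\bigcup_{|t|\leq2\rho}\varphi_t(K\cup S)$. Apply Lemma~\ref{lem:perturb} to $g$, $\mathcal N'$, and $K_1$ to obtain $K'$ and $\delta$. Put $\beta:=\max_{K'}|f|>0$.

\xc{Step 2: The perturbation.} For large $\lambda>0$, let
$$
Y:=e^{\lambda f}V,\qquad\varepsilon:=e^{-2\beta\lambda},\qquad W':=(e^{\varepsilon Y})^*W,\qquad D:=\varepsilon^{-1}(W'-W).
$$
In the rest of the proof, the constants implied by $O(\cdot)$ and $\asymp$ are independent of $\lambda$, $y$, $t$, and $k$. We have $\|Y\|_{K'}=O(e^{\beta\lambda})$. Thus $\|\varepsilon Y\|_{K'}<\delta$ for large $\lambda$, and $W'$ is defined near $K_1$.

For a small constant $c_0>0$ and complex $\zeta$ with $|\zeta|\leq c_0e^{-\beta\lambda}$, the map $e^{\zeta Y}$ is close to the identity on a fixed neighborhood of $K_1$. Hence $(e^{\zeta Y})^*W$ is holomorphic in $\zeta$ and is $O(1)$ on $K_1$. Cauchy's estimate in $\zeta$ gives, on $K_1$,
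$$
D=[Y,W]+O(\varepsilon e^{2\beta\lambda})=e^{\lambda f}\bigl([V,W]-\lambda(Wf)V\bigr)+O(1).
$$
For large $\lambda$ and $|t|\leq2\rho$, it follows that
\begin{equation}\label{eq:size}
\|\varphi_t^*D\|_K=O(\lambda),\qquad|(\varphi_t^*D)(y)|\asymp\lambda e^{\lambda\re f(\varphi_t(y))}\quad\mbox{for }y\in S.
\end{equation}
The Taylor coefficients $D_k$ of $t\mapsto\varphi_t^*D$ therefore satisfy $\|D_k\|_K=O(\lambda(2\rho)^{-k})$. Those of $t\mapsto\varphi_t^*W'$ are $W'_k=W_k+\varepsilon D_k$.

\xc{Step 3: The field $W'$ satisfies~\eqref{eq:growth} for large $\lambda$.} Suppose, on the contrary, that some $y\in S$ satisfies $|W_k'(y)|\leq C\|W_k'\|_K$ for all $k$. Then
\begin{equation}\label{eq:compare}
|D_k(y)|\leq C\|D_k\|_K+(1+C)\,\varepsilon^{-1}\|W_k\|_{K\cup S}.
\end{equation}
Since $V$ is complete, we may apply Cauchy's estimate to $t\mapsto\varphi_t^*W$ on the circle of radius $2\rho e^{2\beta/\sigma}$. Neither this map nor this radius depends on $\lambda$, so
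$$
\|W_k\|_{K\cup S}=O\bigl((2\rho)^{-k}e^{-2\beta k/\sigma}\bigr).
$$
For $k\geq\sigma\lambda$ we have $e^{-2\beta k/\sigma}\leq\varepsilon$, and~\eqref{eq:compare} yields $|D_k(y)|=O(\lambda(2\rho)^{-k})$. Consequently, the $T_yM$-valued polynomial $q(t):=\sum_{k<\sigma\lambda}t^kD_k(y)$ satisfies
$$
(\varphi_t^*D)(y)=q(t)+O(\lambda)\qquad\mbox{for }|t|\leq\rho.
$$
Because $\mu_y\geq\eta>0$, this and~\eqref{eq:size} show that, for large $\lambda$,
$$
\max_{|t|\leq s}|q(t)|\asymp\lambda e^{\lambda\mu_y(s)}\qquad\mbox{for }s=\rho/2\mbox{ and }s=\rho.
$$
On the other hand, $q$ has degree less than $\sigma\lambda$. The maximum principle, applied to $q(t)/t^{\deg q}$ on $|t|\geq\rho/2$, gives
$$
\max_{|t|\leq\rho}|q(t)|\leq2^{\sigma\lambda}\max_{|t|\leq\rho/2}|q(t)|.
$$
By the definition of $\sigma$, we obtain $e^{\sigma\lambda}=O(2^{\sigma\lambda})$, which is false for large $\lambda$.

\vspace{.1cm}
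Fix such a $\lambda$. Lemma~\ref{lem:perturb} provides $h_j\in\G$ with $gh_j\in\mathcal N'$ and $h_j\to e^{\varepsilon Y}$ uniformly near $K_1$. Then $(gh_j)^*U=h_j^*W$ converges to $W'$ near $K\cup S$, so it satisfies~\eqref{eq:growth} for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix a countable dense subset of $\Oo(M)$ and a countable base of relatively compact open subsets of $M$. Consider all data $(K,S,f,C)$ as in Proposition~\ref{prop:growth} for which $f$ lies in the dense subset, $K$ and $S$ are closures of finite unions of base sets, and $C\in\N$. For each such datum, the union of the open set given by the proposition with $\G\setminus\overline{\mathcal N}$ is open and dense in $\G$. Let $g$ belong to all of these countably many sets, and let it also satisfy the conclusion of Proposition~\ref{prop:jets}. Put $W:=g^*U$ and $\mathfrak e:=\mathfrak e(V,W)$.

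Suppose that (H) fails at a point $y$ with $V(y)\neq0$. Then there are a holomorphically convex compact set $K_0$ with $y\notin K_0$ and a constant $C\in\N$ such that
\begin{equation}\label{eq:dominated}
|Z(y)|\leq C\|Z\|_{K_0}\qquad\mbox{for all }Z\in\mathfrak e.
\end{equation}
By (J) and~\eqref{eq:taylor}, $W(e^{tV}(y))\neq0$ for some $t$. Since $\mathfrak e$ is invariant under $(e^{tV})^*$, inequality~\eqref{eq:dominated} persists, with another constant, when $y$ and $K_0$ are replaced by their images under $e^{tV}$. We may therefore assume that $W(y)\neq0$.

By convexity, some $f\in\Oo(M)$ has $\re f<0$ on $K_0$ and $\re f(y)>0$. After a small perturbation, $f$ lies in our dense subset and both $Vf$ and $Wf$ are nonzero at $y$. Choose $K\supseteq K_0$ and $S\ni y$ among our countably many compact sets, so small that these strict inequalities hold on $K$ and on $S$, respectively. For the datum $(K,S,f,C)$ we have $g\in\mathcal N$, so~\eqref{eq:growth} holds. As $W_k\in\mathfrak e$, this contradicts~\eqref{eq:dominated}.
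\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $i\neq j$. Pullback by $g_i$ carries the pair $\bigl(V_i,(g_jg_i^{-1})^*V_j\bigr)$ to $(W_i,W_j)$. The map $\G^m\to\G$ sending $(g_1,\ldots,g_m)$ to $g_jg_i^{-1}$ is continuous and open, so preimages of dense $G_\delta$ sets are dense $G_\delta$ sets. By Theorem~\ref{thm:generic}, a generic tuple therefore has the following property for all $i\neq j$: the space $\mathfrak e(W_i,W_j)$ satisfies (J) and (H) wherever $W_i$ does not vanish.

Let $\mathfrak l$ be the closure of $\Lie\{W_1,\ldots,W_m\}$. It contains every $\mathfrak e(W_i,W_j)$. If the $W_i$ have no common zero, then, since $m\geq2$, the algebra $\mathfrak l$ satisfies (J) and (H) at every point. Theorem~\ref{thm:criterion} gives $\mathfrak l=\X(M)$. If they do have a common zero, then all of $\mathfrak l$ vanishes there. This proves item~1.

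For item~2, apply Lemma~\ref{lem:transversal} with $O=M$, $N=1$, $p_1=\operatorname{id}$, and $r=0$, so that $\mathcal J_y=M^m$. In each fiber, let $\Sigma$ be the product of the zero sets of $V_1,\ldots,V_m$. It is empty or has codimension $\sum_ic(V_i)>n$. Letting $B$ run through an exhaustion of $M$, we find that for a generic tuple there is no $y$ with $V_i(g_i(y))=0$ for all $i$. In other words, the $W_i$ have no common zero.

Finally, the density property implies that there is a nonzero complete field $V$. Take $m=n+1$ and $V_1=\cdots=V_m=V$. The generic set is nonempty by Baire's theorem. \hfill\qed

\subsection{Proof of Corollary~\ref{cor:two}}

Let $V$ be complete with a discrete zero set. Then $c(U)+c(V)\geq1+n$, so Theorem~\ref{thm:main} gives $g_1,g_2\in\G$ such that $g_1^*U$ and $g_2^*V$ generate a dense Lie algebra. So do $U$ and $W:=(g_2g_1^{-1})^*V$.

It remains to exhibit $V$ in the listed cases. If a complex Lie group with Lie algebra $\mathfrak h$ acts transitively, then the elements of $\mathfrak h$ induce complete fields that span every tangent space. By parametric transversality, almost every one of them is transverse to the zero section, and so has isolated zeros. A factor $\C$ or $\C^*$ carries a complete field without zeros. On a smooth surface $uv=f(z)$, the complete field $u\partial_u-v\partial_v$ vanishes only at the isolated points where $u=v=f(z)=0$. On the Koras--Russell cubic $x+x^2y+s^2+t^3=0$, the complete field $6x\partial_x-6y\partial_y+3s\partial_s+2t\partial_t$ vanishes only at the origin. \hfill\qed

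\subsection{Proof of Corollary~\ref{cor:group}}

We use the following theorem of Varolin~\cite[Theorem~2.5]{Varolin01}, in the same way as in~\cite{JC}. Let $\Psi_t$, $t\in[0,1]$, be a $\mathrm C^1$ path of biholomorphisms starting at the identity. Suppose that each field $\partial_t\Psi_t\circ\Psi_t^{-1}$ lies in the closed Lie algebra generated by a given family of complete fields. Then $\Psi_1$ lies in the closure of the group generated by their flows.

For the family $\{\zeta W_i\mid\zeta\in\C,\ 1\leq i\leq n+1\}$, the closed Lie algebra is $\X(M)$ and the group is $\mathcal W$. Hence the closure of $\mathcal W$ contains $\Diff_0(M)$. In particular, it contains the flow of every complete field, and so it equals $\G$. \hfill\qed

\end{document}
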